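\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Pen}{\mathrm{Pen}}
\newcommand{\AMSE}{\mathrm{AMSE}}

\begin{document}

\title{\bf Piecewise polynomial and convex regression:\\
exact minimax rates in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study regression by local polynomial fits on an unknown partition of the
design that need not be generated by a tree. A hierarchical prior leads to a
complexity penalty that is additive over the cells. We replace the search for
the best partition by a convex program over fractional partitions and show
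that its solution satisfies an oracle inequality with leading constant one.
This gives polynomial-time estimators with no logarithmic loss in two problems,
in every fixed dimension $d$. For functions that are polynomial on each of
$k \geq 3$ arbitrary boxes partitioning a lattice of $N$ points, we attain the
minimax rate $\sigma^2 k\ln(eN/k)/N$ adaptively in $k$. For Lipschitz convex
functions, we attain the minimax rate $N^{-4/(d+4)}$.
\end{abstract}

\section{Introduction} \label{sec:intr}
Suppose that an unknown function $f$ on $[0,1]^d$ is observed in Gaussian noise,
\begin{equation} \label{eq:model}
y_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\ldots,N,
\end{equation}
where the $\epsilon_i$ are independent standard normal variables and $\sigma$
is known. Unless stated otherwise, the $x_i$ run over the regular lattice
$\{0,1/n,\ldots,(n-1)/n\}^d$, so that $N=n^d$. We identify a function with the
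vector of its values at the design points and use the average mean squared error
$\AMSE(\hat f,f)=N^{-1}E\|\hat f-f\|^2$, where $\|\cdot\|$ is the Euclidean
norm in $\R^N$.

A natural way to estimate a spatially inhomogeneous $f$ is to split the design
into cells, fit a polynomial in each, and choose the partition by penalized
least squares. The statistical theory of this procedure is well understood
(Birg\'e \& Massart, 2001). The obstacle is computation. Dynamic programming
handles partitions obtained by recursive splitting (Donoho, 1997), but for
general partitions even the noiseless problem of cutting a three-dimensional
region into the fewest boxes is NP-hard (Dielissen \& Kaldewaij, 1991). We treat
two problems in which this has left a gap between the minimax rate and the rates
known for polynomial-time estimators.

The first concerns the class $\B(k,r)$ of functions that are polynomials of
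degree at most $r$ on each cell of some partition of the lattice into at most $k$
axis-parallel boxes. For fixed $d$ and $r$ and $3\le k\le N$, its minimax AMSE
has the order
\begin{equation} \label{eq:rate1}
\frac{\sigma^2 k\ln(eN/k)}{N}.
\end{equation}
Chatterjee \& Goswami (2021) raised the question of attaining this rate, possibly
with logarithmic losses, adaptively and in polynomial time. Their optimal
regression tree achieves $\sigma^2k\ln N/N$ for $d=2$. For $d\ge3$ and
unrestricted partitions their bound is $\sigma^2k^{(d+1)/3}\ln N/N$. Other
methods are linear in $k$, but they lose powers of $\ln N$ or depend on the
amplitude of $f$ (see Section \ref{subsec:comp}).

The second concerns the class $\K(L)$ of convex $L$-Lipschitz functions on
$[0,1]^d$, whose minimax rate is
\begin{equation} \label{eq:rate2}
N^{-\frac{4}{d+4}}.
\end{equation}
For $d\ge5$ the least squares estimator misses (\ref{eq:rate2}) by a power of $N$
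(Kur, Gao, Guntuboyina \& Sen, 2024). Kur \& Putterman (2022) gave a
polynomial-time estimator that attains it up to a power of $\ln N$.

We attain both (\ref{eq:rate1}) and (\ref{eq:rate2}) up to constants, in
polynomial time, in every fixed dimension. As far as we know, this was open for
$d\ge3$ in the first problem and for $d\ge5$ in the second. Both results follow
from one oracle inequality, which holds for any design, any finite list of cells
and any $f$.

The idea comes from the maximum {\em a posteriori} (MAP) estimator of
Abramovich \& Lahav (2015) for sparse additive regression. They put a
hierarchical prior on how many blocks are active, which ones they are, and how
complex each of them is. Each block can then be fitted and priced separately,
and the top level of the prior keeps superfluous logarithms out of the risk.
Their blocks are orthogonal additive components, which can be combined by
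sorting. Our blocks are overlapping regions of the design, and we combine them
by convex programming.

Section \ref{sec:map} constructs the estimator. Section \ref{sec:theory}
contains the upper bounds, the matching lower bounds and a comparison with
earlier work. Section \ref{sec:disc} lists some limitations, and the Appendix
contains the proofs.

\section{Fractional MAP estimator} \label{sec:map}
\subsection{Main idea}
A partition assigns weights $0$ or $1$ to the candidate cells so that the weights
of the cells containing any given design point sum to one. If all weights in
$[0,1]$ are allowed, we obtain the classical relaxation of the set partitioning
problem (e.g., Balas \& Padberg, 1976). In combinatorial optimization the
difficulty is to round a fractional solution. In estimation no rounding is
needed, since at each point we can average the local fits with the fractional
weights.

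The relaxation might be expected to overfit. However, every point receives total
weight one, so the noise energy $\sigma^2\|\epsilon\|^2$ enters the criterion in
the same way for all fractional partitions and cancels. The remaining noise
terms are additive over the cells, as is the penalty, and the two can be compared
cell by cell.

\subsection{Derivation} \label{subsec:deriv}
In this subsection the design is arbitrary. A {\em block} $b$ consists of a
nonempty set $R_b$ of design points (its cell), a linear space $V_b$ of vectors
supported on $R_b$, of dimension $m_b\ge1$, and an intensity $\lambda_b>0$. Let
$P_b$ be the orthogonal projection onto $V_b$. We write $\|\cdot\|_R$ and
$\langle\cdot,\cdot\rangle_R$ for the norm and inner product restricted to $R$.

The blocks are arranged in disjoint finite dictionaries $\D_1,\ldots,\D_J$ with
total intensities $\Lambda_j=\sum_{b\in\D_j}\lambda_b$. Different blocks may have
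the same cell. A {\em model} is a subset $\Pi$ of one dictionary whose cells
partition the design, and we put $P_\Pi=\sum_{b\in\Pi}P_b$. We assume that at
least one model exists.

Take the following prior. Choose $j$ uniformly, draw each $b\in\D_j$
independently a Poisson$(\lambda_b)$ number of times, and condition on the
outcome being a model. A model $\Pi\subseteq\D_j$ then has probability
proportional to $e^{-\Lambda_j}\prod_{b\in\Pi}\lambda_b$. Given $\Pi$, let
$f\sim\mathcal N(0,\gamma\sigma^2P_\Pi)$. The most probable model given the data
minimizes
$$
\sum_{b\in\Pi}\|y-P_by\|^2_{R_b}+2\sigma^2\Big(1+\frac1\gamma\Big)
\Big\{\sum_{b\in\Pi}\Big(\frac{m_b}{2}\ln(1+\gamma)+\ln\frac1{\lambda_b}\Big)
+\Lambda_j\Big\}.
$$
We keep the form of this penalty, with convenient numerical constants, and
enlarge its domain. A {\em fractional partition} is a pair of nonnegative vectors
$\alpha=(\alpha_b)$ and $w=(w_j)$ such that
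\begin{equation} \label{eq:frac}
\sum_{b\in\D_j:\;x_i\in R_b}\alpha_b=w_j\quad\mbox{for all } i \mbox{ and } j,
\qquad \sum_{j=1}^Jw_j=1.
\end{equation}
Since $\alpha$ determines $w$, we omit $w$ from the notation. Define
$$
f_\alpha=\sum_b\alpha_bP_by,\qquad
\Pen(\alpha)=30\sigma^2\Big\{\sum_b\alpha_b\Big(m_b+\ln\frac1{\lambda_b}\Big)
+\sum_jw_j\Lambda_j\Big\},
$$
and
\begin{equation} \label{eq:crit}
H(\alpha)=\frac12\|y-f_\alpha\|^2+\frac12\sum_b\alpha_b\|y-P_by\|^2_{R_b}
+\Pen(\alpha).
\end{equation}
We identify a model with its indicator vector. Then
$H(\Pi)=\|y-P_\Pi y\|^2+\Pen(\Pi)$ is the usual penalized criterion. Mixing the
loss of the average with the average of the losses, as in (\ref{eq:crit}), is the
$Q$-aggregation device of Rigollet (2012) and Dai, Rigollet \& Zhang (2012).

\medskip
\noindent{\em Algorithm}
\begin{enumerate}
\item For every block, compute the local fit $P_by$ and its residual sum of
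squares.
\item Find a minimizer $\hat\alpha$ of (\ref{eq:crit}) over all fractional
partitions.
\item Return the {\em fractional MAP estimator} $\hat f=f_{\hat\alpha}$.
\end{enumerate}

Step 2 is a convex quadratic program with $\sum_j|\D_j|+J$ nonnegative variables
and $NJ+1$ equality constraints. Its size depends on the number of blocks rather
than on the number of models, which is typically exponential. All terms of $H$
but the first are linear, so every fractional partition satisfies
\begin{equation} \label{eq:strong}
H(\alpha)\ge H(\hat\alpha)+\frac12\|f_\alpha-\hat f\|^2.
\end{equation}
Thus $\hat f$ is unique, and minimizing $H$ to accuracy $\eta$ gives it to within
$\sqrt{2\eta}$. This takes time polynomial in the size of the program and in
$\ln(1/\eta)$.

\section{Theoretical properties} \label{sec:theory}
\subsection{Upper bounds} \label{subsec:upper}
The first result places no assumption on $f$, on the design or on the shape of
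the cells.

\begin{proposition}[general upper bound] \label{prop:oracle}
In the model (\ref{eq:model}), for every $t>0$, with probability at least
$1-e^{-t}$,
$$
\|\hat f-f\|^2\le\min_\Pi\big\{\|f-P_\Pi f\|^2+\Pen(\Pi)\big\}
+12\sigma^2(\ln J+t),
$$
where the minimum is over all models. The right-hand side with $t=1$ also bounds
$E\|\hat f-f\|^2$.
\end{proposition}

The intensities need not sum to one. If a dictionary has $T$ blocks of intensity
$k/T$, then locating $k$ cells costs $k\ln(T/k)+k$ rather than $k\ln T$. This
corresponds to the term $d_0\ln(d/d_0)$ of Abramovich \& Lahav (2015), and it
removes the extra logarithms in both applications.

\medskip
\noindent{\em Boxes.}
Let $J=1+\lceil\log_2N\rceil$. For every box $R$ of the lattice, with
$l_1\times\cdots\times l_d$ points, and every degree
$0\le s\le\sum_{i=1}^d(l_i-1)$, the dictionary $\D_j$ contains one block. Its cell
is $R$, its space consists of the polynomials of degree at most $s$ on $R$, and
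its intensity is
\begin{equation} \label{eq:boxint}
\lambda_b=\frac{2^{j-1}}{N}\cdot\frac{1}{2^d|R|^2}\cdot\frac1{2^{s+1}}.
\end{equation}
The three factors account for the position, the shape and the degree. Higher
degrees give no new functions on $R$. There are at most $N^2$ boxes, so the
program has $O(N^3\ln N)$ variables, whatever $d$ is. If the degrees are limited
to a fixed range, this drops to $O(N^2\ln N)$.

\begin{theorem}[upper bound for arbitrary partitions into boxes] \label{th:box}
Let $\hat f$ be the fractional MAP estimator with the intensities
(\ref{eq:boxint}). For a model $\Pi$, let $k_\Pi$ be its number of boxes and
$m_\Pi=\sum_{b\in\Pi}m_b$. For every $f$,
\begin{align*}
E\|\hat f-f\|^2\le{}&\min_\Pi\Big\{\|f-P_\Pi f\|^2+30\sigma^2
\Big(2m_\Pi+3k_\Pi\ln\frac N{k_\Pi}+(d+2)k_\Pi\Big)\Big\}\\
&+12\sigma^2\{1+\ln(2+\log_2N)\}.
\end{align*}
In particular, simultaneously for all $1\le k\le N$ and $r\ge0$,
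$$
\sup_{f\in\B(k,r)}\AMSE(\hat f,f)\le C(d,r)\,\frac{\sigma^2k\ln(eN/k)}{N}.
$$
\end{theorem}

The cells need not be boxes. For any design, intersections of $p$ half-spaces
cut out at most $(N+1)^{p(d+1)}$ different cells. Take these as a single
dictionary $\D$, with polynomials of degree $r$ and $\lambda_b=1/|\D|$. For fixed
$d$, $p$ and $r$, Proposition \ref{prop:oracle} then gives a polynomial-time
estimator that matches the best approximation on any $k$ such cells, up to an
additive $C\sigma^2k\ln(eN)/N$. This covers all triangulations.

\medskip
\noindent{\em Convex functions.}
To avoid the factor $\ln N$ here, we price a simplex by the denominators of its
vertices. Put
$$
M=\lfloor N^{1/(d+4)}\rfloor,\qquad h=1/M,\qquad \rho=\sqrt{2+d/4},\qquad
U=[-3\rho,1+3\rho]^d,
$$
and split $[0,1)^d$ into $M^d$ cubes $Q=x_Q+h[0,1)^d$. For a rational point $z$,
let $q(z)$ be the smallest positive integer with $q(z)z\in\Z^d$.

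We use one dictionary, with a block for every pair $(Q,S)$. Here $S$ is a
relatively open simplex of any dimension $0,\ldots,d$ whose vertices $z$ are
rational points of $U$ with $q(z)\le C_0N^{(d+1)/2}$, and $C_0$ is a sufficiently
large constant depending only on $d$. The cell consists of the design points in
$Q\cap(x_Q+hS)$, and blocks with empty cells are discarded. The space consists of
the affine functions on the cell, and
\begin{equation} \label{eq:simpint}
\lambda_b=\prod_{z\ \mathrm{vertex\ of}\ S}q(z)^{-(d+2)}.
\end{equation}
This dictionary has $N^{O(d^3)}$ blocks and does not depend on $L$.

\begin{theorem}[upper bound for convex functions] \label{th:convex}
Let $\hat f$ be the fractional MAP estimator with the intensities
(\ref{eq:simpint}).
\begin{enumerate}
\item[(a)] On the regular lattice,
$$
\sup_{f\in\K(L)}\AMSE(\hat f,f)\le C(d)\,(L^2+\sigma^2)\,N^{-\frac4{d+4}}.
$$
\item[(b)] Let the $x_i$ be drawn independently of each other and of the noise
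from a distribution $\mu$ on $[0,1]^d$ with density at most $A$. Let $\tilde f$ be
a function in $\K(L)$ whose values at the design points are closest to $\hat f$.
Then
$$
\sup_{f\in\K(L)}E\int(\tilde f-f)^2d\mu\le C(d)\,(AL^2+\sigma^2)\,N^{-\frac4{d+4}}.
$$
\end{enumerate}
\end{theorem}

The function $\tilde f$ is the ordinary Lipschitz convex least squares fit,
applied to $\hat f$ instead of $y$. It is therefore also computable in polynomial
time.

\subsection{Minimaxity} \label{subsec:lower}
The matching lower bounds are essentially known; see Chatterjee \& Goswami (2021)
for boxes and Han \& Wellner (2016) for convex functions. We record them in the
form needed here and include the short proofs.

\begin{proposition}[minimax lower bounds] \label{prop:lower}
Let the infima below range over all estimators.
\begin{enumerate}
\item[(a)] For $3\le k\le N$ and $r\ge0$,
$$
\inf_{\check f}\sup_{f\in\B(k,r)}\AMSE(\check f,f)\ge
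c(d)\,\frac{\sigma^2k\ln(eN/k)}N.
$$
\item[(b)] For fixed $L,\sigma>0$ and all large $N$,
$$
\inf_{\check f}\sup_{f\in\K(L)}\AMSE(\check f,f)\ge c(d,L,\sigma)\,N^{-\frac4{d+4}}.
$$
The same bound holds for the integrated risk under the uniform random design.
\end{enumerate}
\end{proposition}

Hence the rates in Theorems \ref{th:box} and \ref{th:convex} are exact, and in
both problems the restriction to polynomial time costs at most a constant factor
in risk.

\subsection{Comparison with existing estimators} \label{subsec:comp}
Dyadic CART (Donoho, 1997) and the optimal regression tree (Chatterjee \&
Goswami, 2021) minimize a penalized residual sum of squares over recursive
partitions. To compete with an arbitrary partition they must refine it into a
recursive one. In the plane this multiplies the number of boxes by a constant. In
dimension $d$ the known bound is $O(k^{(d+1)/3})$ boxes, and it is sharp for $d=3$
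(Hershberger, Suri \& T\'oth, 2005). Theorem \ref{th:box} requires no refinement.
Even for $d=2$ it improves the bound for the optimal regression tree, replacing
$\ln N$ by $\ln(eN/k)$ and reducing the leading constant to one.

Linear dependence on $k$ can be obtained in two other ways. The indicator of a box
has $O((\ln N)^d)$ nonzero coefficients in the tensor Haar basis, so thresholding
gives $\sigma^2k(\ln N)^{d+1}/N$ over $\B(k,0)$. Alternatively, local fits can be
combined sequentially as sleeping experts (Freund, Schapire, Singer \& Warmuth,
1997), as was done for this problem by Chatterjee \& Goswami (2023). That
approach is the closest to ours, since it also averages overlapping fits without
selecting a partition. Its bounds charge each cell the logarithm of the number of
experts times the square of a bound on the data. Proposition \ref{prop:oracle}
involves no such bound, and its charge per cell can be a constant multiple of
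$\sigma^2$. On the other hand, the wavelet and dyadic sleeping expert methods run
in nearly linear time, and ours does not.

Exhaustive model selection (Birg\'e \& Massart, 2001) attains the rate
(\ref{eq:rate1}), and $Q$-aggregation of projection estimators (Bellec, 2018)
gives leading constant one. Both operate on the list of all models, which is
exponentially long here. The first step in the proof of
Proposition \ref{prop:oracle} follows the usual $Q$-aggregation argument. What is
new is the control of the noise over the larger polytope (\ref{eq:frac}), whose
points need not be mixtures of partitions.

For convex regression, least squares over maxima of few affine functions is
nearly minimax (Bal\'azs, Gy\"orgy \& Szepesv\'ari, 2015), but it is a nonconvex
problem. The use of affine fits on simplices to obtain a polynomial-time method
is due to Kur \& Putterman (2022). Theorem \ref{th:convex} removes their
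logarithmic factor for the Lipschitz class, at the price of a larger exponent in
the running time. Our approximation lemma (Lemma \ref{lem:simp}) combines two
classical ideas: discretizing the normals of a rounded convex body (Dudley, 1974),
and bounding the number of faces of a lattice polytope by its volume (Andrews,
1963; B\'ar\'any \& Larman, 1998). Approximating polytopes with an optimal total
number of faces were constructed by Arya, Arya, da Fonseca \& Mount (2022). We
need, in addition, a local count and control of the denominators of the vertices.

\section{Concluding remarks} \label{sec:disc}
A complexity penalty that is additive over cells remains effective when
partitions are replaced by fractional ones. This turns the choice of a partition
into a convex program and gives exact minimax rates for piecewise polynomial and
Lipschitz convex regression.

The results have several limitations. The estimator is an average of local fits
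and does not return a partition with few cells. We assumed Gaussian noise with
known variance. Convex functions that are bounded but not Lipschitz, which Kur \&
Putterman (2022) also treat, are not covered. Finally, the guarantees are
theoretical. We have run no numerical experiments, and the dictionary
(\ref{eq:simpint}) is far too large for direct use.

\section*{Appendix}
Below, $C$ and $c$ stand for positive constants that depend only on $d$ and may
change from one occurrence to the next.

\subsection*{Proof of Proposition \ref{prop:oracle}}
Let $\Pi$ attain the minimum in the statement; it is not random. Put
$$
u_b=P_by,\qquad v=P_\Pi f,\qquad \chi^2=\|P_\Pi\epsilon\|^2,
$$
so that $f_\Pi=P_\Pi y=v+\sigma P_\Pi\epsilon$.

\medskip\noindent{\em Step 1: a deterministic inequality.}
For $g\in\R^N$ let $G_g(\alpha)=\sum_b\alpha_b\|g-u_b\|^2_{R_b}$. By
(\ref{eq:frac}), the weights of the blocks containing a given point form a
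probability distribution. The bias--variance decomposition at each point gives
\begin{equation} \label{eq:var}
G_g(\alpha)=\|g-f_\alpha\|^2+G_{f_\alpha}(\alpha).
\end{equation}
Taking $g=y$ shows that
$H(\alpha)=\|y-f_\alpha\|^2+\frac12G_{f_\alpha}(\alpha)+\Pen(\alpha)$, and the
middle term vanishes for $\alpha=\Pi$. Hence (\ref{eq:strong}) with $\alpha=\Pi$,
together with (\ref{eq:var}) for $g=f_\Pi$, yields
$$
\|y-\hat f\|^2+\tfrac12G_{f_\Pi}(\hat\alpha)+\Pen(\hat\alpha)
\le\|y-f_\Pi\|^2+\Pen(\Pi).
$$
We have $\|y-f_\Pi\|^2=\|y-v\|^2-\sigma^2\chi^2$. The inequality
$(a+a')^2\le\frac32a^2+3a'^2$ gives
$G_v(\hat\alpha)\le\frac32G_{f_\Pi}(\hat\alpha)+3\sigma^2\chi^2$. Therefore
$$
\|y-\hat f\|^2+\tfrac13G_v(\hat\alpha)+\Pen(\hat\alpha)\le\|y-v\|^2+\Pen(\Pi).
$$
Substitute $y=f+\sigma\epsilon$ and note that
$\langle\epsilon,\hat f-v\rangle=\sum_b\hat\alpha_b\langle\epsilon,u_b-v\rangle_{R_b}$
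by (\ref{eq:frac}). We obtain
\begin{equation} \label{eq:basic}
\|\hat f-f\|^2\le\|f-v\|^2+\Pen(\Pi)+\Delta,
\end{equation}
where
$$
\Delta=\sum_b\hat\alpha_b\Big\{2\sigma\langle\epsilon,u_b-v\rangle_{R_b}
-\tfrac13\|u_b-v\|^2_{R_b}\Big\}-\Pen(\hat\alpha).
$$

\medskip\noindent{\em Step 2: the noise in a single block.}
Let $r_b=v1_{R_b}-P_bv$, which is orthogonal to $V_b$. For $\xi\in\R^N$ define
\begin{align*}
T_b(\xi)&=\max_{u\in V_b}\Big\{2\sigma\langle\xi,u-v\rangle_{R_b}
-\tfrac16\|u-v\|^2_{R_b}\Big\}\\
&=6\sigma^2\|P_b\xi\|^2-2\sigma\langle\xi,r_b\rangle-\tfrac16\|r_b\|^2,
\end{align*}
and $Z_b(\xi)=T_b(\xi)/(30\sigma^2)-m_b$. The variables $P_b\epsilon$ and
$\langle\epsilon,r_b\rangle$ are independent. Since $m_b\ge1$,
$$
Ee^{Z_b(\epsilon)}=\Big(\frac{\sqrt{5/3}}{e}\Big)^{m_b}
\exp\Big\{\frac{\|r_b\|^2}{450\sigma^2}-\frac{\|r_b\|^2}{180\sigma^2}\Big\}
\le\frac12.
$$
By Markov's inequality, each of the closed sets
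$$
\Omega_j=\Big\{\xi\in\R^N:\ \sum_{b\in\D_j}\lambda_be^{Z_b(\xi)}\le\Lambda_j\Big\}
$$
has standard Gaussian measure at least $1/2$.

\medskip\noindent{\em Step 3: summation over the blocks.}
Let $\xi_j$ be a point of $\Omega_j$ nearest to $\epsilon$. For $b\in\D_j$ write
$\epsilon=\xi_j+(\epsilon-\xi_j)$ and $\frac13=\frac16+\frac16$. Since
$2\sigma aa'-a'^2/6\le6\sigma^2a^2$,
$$
2\sigma\langle\epsilon,u_b-v\rangle_{R_b}-\tfrac13\|u_b-v\|^2_{R_b}
\le T_b(\xi_j)+6\sigma^2\|\epsilon-\xi_j\|^2_{R_b}.
$$
Multiplying by $\hat\alpha_b$, summing and using (\ref{eq:frac}), we get
$$
\Delta\le6\sigma^2\sum_j\hat w_j\|\epsilon-\xi_j\|^2
+30\sigma^2\sum_j\Big[\sum_{b\in\D_j}\hat\alpha_b\{Z_b(\xi_j)+\ln\lambda_b\}
-\hat w_j\Lambda_j\Big].
$$
Cells are nonempty, so $0\le\hat\alpha_b\le\hat w_j$ for $b\in\D_j$. Hence
$\hat\alpha_b\,a\le\hat w_je^a$ for every real $a$. The $j$th square bracket is
thus at most
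$\hat w_j\{\sum_{b\in\D_j}\lambda_be^{Z_b(\xi_j)}-\Lambda_j\}\le0$, and
$$
\Delta\le6\sigma^2\max_j\mathrm{dist}^2(\epsilon,\Omega_j).
$$
The Gaussian isoperimetric inequality (Borell, 1975) implies that
$P\{\mathrm{dist}(\epsilon,\Omega)>a\}\le e^{-a^2/2}$ for all $a>0$ and every Borel
set $\Omega$ of measure at least $1/2$. Consequently,
$P\{\Delta>12\sigma^2(\ln J+t)\}\le e^{-t}$. With (\ref{eq:basic}) this proves the
first claim, and integration over $t$ proves the second. \qed

\subsection*{Proof of Theorem \ref{th:box}}
A box with given side lengths has at most $N$ positions, so
$\sum_R|R|^{-2}\le N(\pi^2/6)^d\le2^dN$. It follows that $\Lambda_j\le2^{j-1}$.

Take a partition into $k$ boxes $R_b$ with degrees $s_b$, and regard it as a model
$\Pi$ in the dictionary with $k\le2^{j-1}<2k$. The monomials whose $i$th exponent
is less than $l_i$ for every $i$ are linearly independent on $R_b$. They include
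one of each degree $0,\ldots,s_b$, so $s_b+1\le m_b$. Since $\sum_b|R_b|=N$,
concavity gives $\sum_b\ln|R_b|\le k\ln(N/k)$. Hence
$$
\sum_{b\in\Pi}\ln\frac1{\lambda_b}\le3k\ln\frac Nk+(dk+m_\Pi)\ln2,
$$
and $\Pen(\Pi)\le30\sigma^2\{2m_\Pi+3k\ln(N/k)+(d+2)k\}$. The first assertion now
follows from Proposition \ref{prop:oracle}, as $J\le2+\log_2N$.

If $f\in\B(k,r)$, some model has $P_\Pi f=f$, $k_\Pi\le k$ and
$m_\Pi\le\binom{r+d}{d}k$. The function $k\ln(eN/k)$ increases on $[1,N]$ and is
at least $\ln(eN)$ there. This gives the second assertion. \qed

\subsection*{Proof of Theorem \ref{th:convex}}
We first approximate a convex function on the unit cube with a bounded error.

\begin{lemma} \label{lem:simp}
Let $\varphi$ be a smooth convex function on $\R^d$ and let
$W=\int_U\det(I+\nabla^2\varphi)$. Then $[0,1]^d$ can be covered by at most $CW$
disjoint relatively open simplices such that
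\begin{enumerate}
\item on each of them, $\varphi$ differs from an affine function by at most
$\rho^2$;
\item all their vertices $z$ are rational points of $U$ with $q(z)\le CW^{d+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi(z)=\varphi(z)+|z|^2/2$ and let $\psi^*$ be its Legendre transform. The
map $\nabla\psi$ is a diffeomorphism of $\R^d$ with inverse $\nabla\psi^*$, and
$\vol(\nabla\psi(U))=W\ge1$. Since $\nabla^2\psi\succeq I$ and
$\nabla^2\psi^*\preceq I$, the function $\Gamma(z,p)=\psi(z)+\psi^*(p)-p\cdot z$
satisfies
\begin{equation} \label{eq:gap}
\tfrac12|z-\nabla\psi^*(p)|^2\le\Gamma(z,p)\le\tfrac12|p-\nabla\psi(z)|^2.
\end{equation}
Define
$$
g(z)=\max_{p\in\Z^d}\big\{p\cdot z-\lceil\psi^*(p)\rceil\big\}.
$$
As $\psi^*$ grows superlinearly, only finitely many $p$ matter on any bounded set.
Clearly $g\le\psi$. Taking for $p$ an integer point nearest to $\nabla\psi(z)$ in
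(\ref{eq:gap}) gives $g\ge\psi-1-d/8=\psi-\rho^2/2$.

If $p$ attains the maximum at $z$, then $\Gamma(z,p)\le\psi(z)-g(z)\le\rho^2/2$.
The subdifferential $\partial g(z)$ is the convex hull of these $p$, and
$\Gamma(z,\cdot)$ is convex. So (\ref{eq:gap}) yields
\begin{equation} \label{eq:close}
|z-\nabla\psi^*(p)|\le\rho\qquad\mbox{for all }p\in\partial g(z).
\end{equation}
The maximal regions on which $g$ is affine, together with their faces, form a
locally finite polyhedral subdivision of $\R^d$. By (\ref{eq:close}), each region
lies in a ball of radius $\rho$. On that ball $|z|^2/2$ is within $\rho^2/2$ of its
tangent plane at the centre. Hence on each region $\varphi$ is within $\rho^2$ of
an affine function.

\smallskip
{\em Triangulation.}
In every face $F$ of a polytope, mark the average of $\dim F+1$ affinely
independent vertices of $F$. This point lies in the relative interior of $F$. A
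{\em flag} is a chain of faces $F_0\subset\cdots\subset F_d$ with $\dim F_i=i$.
The simplices spanned by the marked points of the flags triangulate the polytope,
as in barycentric subdivision. Applying this to all regions of $g$, with one mark
for each face, we obtain a triangulation of $\R^d$.

We keep the $d$-simplices that meet $[0,1]^d$ and take the relative interiors of
these simplices and of all their faces. These sets are disjoint, cover the cube
and have property 1. Every region that meets the cube lies in
$U'=[-2\rho,1+2\rho]^d$.

\smallskip
{\em Number of simplices.}
Let $z\in U'$ be a vertex of the subdivision. For small $u$, the increment
$g(z+u)-g(z)$ is the support function of $\partial g(z)$ at $u$. Near $z$ the
subdivision is therefore the normal fan of $\partial g(z)$. It follows that
$\partial g(z)$ is a $d$-dimensional polytope with integer vertices, and that its
flags correspond one-to-one to the flags of the subdivision with $F_0=\{z\}$.

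Triangulate $\partial g(z)$ in the same way. Its marked points lie in
$\Z^d/(d+1)!$, so each of its simplices has volume at least $c$. It thus has at
most $C\,\vol(\partial g(z))$ flags.

The polytopes $\partial g(z)$ of different vertices have disjoint interiors,
because an interior point $p$ of $\partial g(z)$ makes $z$ the unique minimizer of
$z'\mapsto g(z')-p\cdot z'$. By (\ref{eq:close}), for $z\in U'$ they are contained
in $\nabla\psi(U)$. Summing over the vertices in $U'$,
\begin{equation} \label{eq:volume}
\sum_z\vol(\partial g(z))\le W.
\end{equation}
So we kept at most $CW$ simplices of dimension $d$, each with fewer than $2^{d+1}$
nonempty faces.

\smallskip
{\em Denominators.}
For a vertex $z\in U'$, choose affinely independent vertices $p_0,\ldots,p_d$ of
$\partial g(z)$. They all attain the maximum at $z$, so the numbers
$(p_i-p_0)\cdot z$ are integers. By Cramer's rule and (\ref{eq:volume}),
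$$
q(z)\le|\det(p_1-p_0,\ldots,p_d-p_0)|\le d!\,W.
$$
Each vertex of a kept simplex is an average of at most $d+1$ such points. It lies
in $U'$ and its denominator is at most $(d+1)(d!\,W)^{d+1}$.
\end{proof}

We now prove the theorem. Let $N_Q$ be the number of design points in $Q$. On the
lattice $M\le n$, so $N_Q\le(nh+1)^d\le ANh^d$ with $A=2^d$. For the random design,
$EN_Q\le ANh^d$.

Extend $f$ to a convex $L$-Lipschitz function on $\R^d$ and mollify it. This gives
a smooth convex $L$-Lipschitz $f_1$ with $|f-f_1|\le Lh^2$ on $[0,1]^d$. Put
$$
W_Q=\int_U\det\big(I+L^{-1}\nabla^2f_1(x_Q+hz)\big)\,dz\ \ge1.
$$
The sets $x_Q+hU$ lie in $U$ and overlap at most $C$ times. The map
$x\mapsto x+L^{-1}\nabla f_1(x)$ is injective and moves no point by more than one.
Hence
\begin{equation} \label{eq:sumW}
\sum_QW_Q\le CM^d\int_U\det\big(I+L^{-1}\nabla^2f_1(x)\big)\,dx\le CM^d.
\end{equation}

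We allow a larger error on cubes with large $W_Q$, and apply Lemma \ref{lem:simp} to
$$
\varphi(z)=\frac{f_1(x_Q+hz)}{Lh^2\sqrt{W_Q}}.
$$
For a positive semidefinite matrix $\Sigma$ and $a\ge1$, expansion in the
eigenvalues gives $\det(I+\Sigma/a)\le1+\det(I+\Sigma)/a$. The number $W$ in the
lemma is therefore at most $\vol(U)+\sqrt{W_Q}\le C\sqrt{W_Q}$.

We obtain at most $C\sqrt{W_Q}$ simplices for the cube $Q$. On each of the
corresponding cells, $f$ is within $CLh^2\sqrt{W_Q}$ of an affine function. The
denominators are at most $CW_Q^{(d+1)/2}$, which is at most $C_0N^{(d+1)/2}$ by
(\ref{eq:sumW}). Hence the nonempty cells, over all $Q$, form a model $\Pi$ in our
dictionary, and its blocks in $Q$ satisfy $m_b+\ln(1/\lambda_b)\le C(1+\ln W_Q)$.

At most $Cq^d$ points of $U$ have denominator $q$. So the sum of $q(z)^{-(d+2)}$
over all rational $z\in U$ is at most $C$, and $\Lambda_1\le CM^d$. By
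(\ref{eq:sumW}),
\begin{align*}
\Pen(\Pi)&\le C\sigma^2\Big\{\sum_Q\sqrt{W_Q}\,(1+\ln W_Q)+M^d\Big\}
\le C\sigma^2M^d,\\
E\|f-P_\Pi f\|^2&\le CL^2h^4\sum_QW_Q\,EN_Q\le CAL^2Nh^4.
\end{align*}
Proposition \ref{prop:oracle}, applied conditionally on the design, gives
\begin{equation} \label{eq:emp}
N^{-1}E\|\hat f-f\|^2\le C(AL^2h^4+\sigma^2M^d/N)
\le C(AL^2+\sigma^2)N^{-\frac4{d+4}}.
\end{equation}
This proves (a).

For (b), write $\|g\|_\mu^2=\int g^2d\mu$ and $\|g\|_N^2=N^{-1}\sum_ig^2(x_i)$, and
let $\tilde g=\tilde f-f$. Projection onto a closed convex set is a contraction, so
$E\|\tilde g\|_N^2$ obeys the bound (\ref{eq:emp}). It remains to compare the two
norms.

The oscillation of $\tilde g$ is at most $B/2$, where $B=4L\sqrt d$. If
$\sup|\tilde g|>B$, then $|\tilde g|\ge\frac12\sup|\tilde g|$ everywhere, and
$\|\tilde g\|^2_\mu\le4\|\tilde g\|^2_N$.

Otherwise $\tilde g$ belongs to the set of differences $f'-f$ with $f'\in\K(L)$ and
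$\sup|f'-f|\le B$. By Bronshtein (1976), the convex functions on $[0,1]^d$ with
values and Lipschitz constant bounded by one have $\delta$-entropy at most
$C\delta^{-d/2}$ in the supremum norm. After subtracting $f(0)$ and rescaling, this
shows that our set of differences contains a nonrandom $Lh^2$-net $\mathcal G$ with
$\ln|\mathcal G|\le CM^d$.

For $g\in\mathcal G$ we have $\int g^4d\mu\le B^2\|g\|^2_\mu$. The lower tail
inequality for sums of independent nonnegative variables gives, with probability
at least $1-e^{-t}$,
$$
\|g\|_N^2\ge\|g\|_\mu^2-\sqrt{2tB^2\|g\|^2_\mu/N}\ge\tfrac12\|g\|^2_\mu-B^2t/N.
$$
By the union bound, $Y=\max_{g\in\mathcal G}(\|g\|_\mu^2-2\|g\|_N^2)_+$ satisfies
$EY\le CL^2M^d/N$. Passing to the nearest element of the net when
$\sup|\tilde g|\le B$, we find that in both cases
$$
\|\tilde g\|^2_\mu\le8\|\tilde g\|_N^2+2Y+10L^2h^4.
$$
Taking expectations and using $A\ge1$ proves (b). \qed

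\subsection*{Proof of Proposition \ref{prop:lower}}
(a) We use the following standard fact (e.g., Birg\'e \& Massart, 2001). For
$1\le s\le m$, the minimax squared error for a normal mean in $\R^m$ with at most
$s$ nonzero entries and noise variance $\sigma^2$ is at least a universal constant
times $\sigma^2s\ln(em/s)$.

A point of a box can be isolated by splitting the box into at most $2d+1$ boxes.
Thus every vector with $s$ nonzero entries belongs to $\B(2ds+1,0)$. For
$k\ge2d+1$, take $s=\lfloor(k-1)/(2d)\rfloor$, which lies between $k/(8d)$ and $k$,
and apply the fact with $m=N$.

For $3\le k\le2d$, use the functions that are constant on one of the $n$ lattice
hyperplanes orthogonal to the first axis and zero elsewhere. They belong to
$\B(3,0)$, and averaging over the hyperplanes reduces the problem to $m=n$ and
$s=1$. The resulting bound is at least $c\sigma^2\ln(en)$, and
$\ln(en)\ge d^{-1}\ln(eN)$.

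\smallskip
(b) Let $\zeta\not\equiv0$ be smooth and supported in $(0,1)^d$, with gradient and
Hessian of norm at most one. For $\omega\in\{0,1\}^{M^d}$, the function
$$
f_\omega(x)=\frac{L}{2\sqrt d+1}\Big\{|x|^2+h^2\sum_Q\omega_Q\,
\zeta\Big(\frac{x-x_Q}h\Big)\Big\}
$$
belongs to $\K(L)$. Changing one $\omega_Q$ changes $f_\omega$ only on $Q$, by a
function whose mean square is of order $L^2h^{d+4}\asymp L^2/N$. This holds for
Lebesgue measure, and also on the lattice because $nh\to\infty$. The corresponding
Kullback--Leibler divergence is at most $CL^2/\sigma^2$. Assouad's lemma
(Tsybakov, 2009, Theorem 2.12) then gives the lower bound $c(d,L,\sigma)M^d/N$,
which is of order $N^{-4/(d+4)}$. \qed

\section*{References}
{\small\parindent=0pt\parskip=3pt

Abramovich, F. \& Lahav, T. (2015). Sparse additive regression on a regular
lattice. {\em J. R. Statist. Soc. B} {\bf 77}. arXiv:1307.5992.

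Andrews, G.E. (1963). A lower bound for the volume of strictly convex bodies with
many boundary lattice points. {\em Trans. Amer. Math. Soc.} {\bf 106}.

Arya, R., Arya, S., da Fonseca, G.D. \& Mount, D.M. (2022). Optimal bound on the
combinatorial complexity of approximating polytopes. {\em ACM Trans. Algorithms}
{\bf 18}.

Balas, E. \& Padberg, M.W. (1976). Set partitioning: a survey. {\em SIAM Review}
{\bf 18}.

Bal\'azs, G., Gy\"orgy, A. \& Szepesv\'ari, C. (2015). Near-optimal max-affine
estimators for convex regression. {\em Proc. AISTATS}.

B\'ar\'any, I. \& Larman, D.G. (1998). The convex hull of the integer points in a
large ball. {\em Math. Ann.} {\bf 312}.

Bellec, P.C. (2018). Optimal bounds for aggregation of affine estimators.
{\em Ann. Statist.} {\bf 46}.

Birg\'e, L. \& Massart, P. (2001). Gaussian model selection. {\em J. Eur. Math.
Soc.} {\bf 3}.

Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. {\em Invent.
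Math.} {\bf 30}.

Bronshtein, E.M. (1976). $\varepsilon$-entropy of convex sets and functions.
{\em Siberian Math. J.} {\bf 17}.

Chatterjee, S. \& Goswami, S. (2021). Adaptive estimation of multivariate piecewise
polynomials and bounded variation functions by optimal decision trees.
{\em Ann. Statist.} {\bf 49}.

Chatterjee, S. \& Goswami, S. (2023). Spatially adaptive online prediction of
piecewise regular functions. {\em Proc. ALT}.

Dai, D., Rigollet, P. \& Zhang, T. (2012). Deviation optimal learning using greedy
$Q$-aggregation. {\em Ann. Statist.} {\bf 40}.

Dielissen, V.J. \& Kaldewaij, A. (1991). Rectangular partition is polynomial in two
dimensions but NP-complete in three. {\em Inform. Process. Lett.} {\bf 38}.

Donoho, D.L. (1997). CART and best-ortho-basis: a connection. {\em Ann. Statist.}
{\bf 25}.

Dudley, R.M. (1974). Metric entropy of some classes of sets with differentiable
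boundaries. {\em J. Approx. Theory} {\bf 10}.

Freund, Y., Schapire, R.E., Singer, Y. \& Warmuth, M.K. (1997). Using and combining
predictors that specialize. {\em Proc. STOC}.

Han, Q. \& Wellner, J.A. (2016). Multivariate convex regression: global risk bounds
and adaptation. Preprint.

Hershberger, J., Suri, S. \& T\'oth, C.D. (2005). Binary space partitions of
orthogonal subdivisions. {\em SIAM J. Comput.} {\bf 34}.

Kur, G., Gao, F., Guntuboyina, A. \& Sen, B. (2024). Convex regression in
multidimensions: suboptimality of least squares estimators. {\em Ann. Statist.}
{\bf 52}.

Kur, G. \& Putterman, E. (2022). An efficient minimax optimal estimator for
multivariate convex regression. {\em Proc. COLT}.

Rigollet, P. (2012). Kullback--Leibler aggregation and misspecified generalized
linear models. {\em Ann. Statist.} {\bf 40}.

Tsybakov, A.B. (2009). {\em Introduction to Nonparametric Estimation}. Springer.
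\par}

\end{document}
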